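# Restricted Chase Termination on a Given Database Is Π¹₁-Complete for Sticky Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sticky existential rules have decidable query answering, but it has been open whether termination of the restricted chase is decidable for them when heads may contain several atoms. We show that termination on a given database is Π¹₁-complete, which is as hard as for arbitrary rules. This holds for one fixed rule set in which no body repeats a variable and all rules but one are linear. Termination on all databases over a given input schema is Π¹₁-complete too. The proof replaces fairness of an infinite derivation by an invariant under which each obligation can be met in finitely many steps. The variant in which databases may also use the auxiliary predicates remains open.

## 1 Introduction

The chase extends a database until it satisfies a set of existential rules. Its result is a universal model, which makes it a basic tool in data exchange and ontology-based query answering [4]. The *restricted* chase applies a rule only where its head does not yet hold, so its behaviour depends on the order of applications. An infinite derivation counts only if it is *fair*, that is, if no violated rule is neglected forever.

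Termination is undecidable for arbitrary rules. One therefore asks whether it becomes decidable for the classes on which query answering is decidable. Sticky rules [2] are one of the main such classes. They restrict joins so severely that conjunctive queries can be rewritten into first-order queries over the database. Gogacz, Marcinkowski and Pieris [6] proved that termination on all databases is decidable for sticky rules with single-atom heads, and left multi-atom heads open.

We show that, for multi-head sticky rules, termination on a given database is Π¹₁-complete. The same holds for termination on all databases over a given input schema. No joins are needed: linear rules and one Cartesian product suffice. The question in [6] is phrased for databases over the *entire* schema of the rules. We do not settle that variant, and we explain the obstacle in Section 8.

Our starting point is an idea of Spronck, Luttik and Willemse [11] from model checking. They consider fairness assumptions whose obligations persist until they are eliminated. For these, a fair path exists exactly when there is an invariant under which each single obligation can be eliminated in finitely many steps. Fairness of the chase has this form. This matters here because our rules are forced to admit many incorrect computations, and a fair derivation must carry out all of them. The invariant lets a correct computation stay ahead of the incorrect ones without our having to describe them.

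The closest lower bound is due to Carral, Gerlach, Larroque and Thomazo [3], who prove Π¹₁-completeness for arbitrary rules. We borrow their way of expressing recurrence by a succession of *emergency brakes*, a device that originates in [8]. Larroque and Manière [9] show that decidable query entailment for a class of rules does not imply decidable chase termination. Our result shows this for the restricted chase and a standard class. On the positive side, termination on all databases is decidable for the oblivious chase with sticky rules [1], and for the restricted chase with single-head [10] and multi-head [5] linear rules.

Section 2 recalls the chase, and Section 3 illustrates the mechanism we exploit. Section 4 recasts fairness as an invariant, and Section 5 presents the problem we reduce from. In Section 6 we give rule templates for a small programming language, which we apply in Section 7 to obtain the main results. Sections 8 and 9 discuss their scope and conclude. All proofs are in the appendices.

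## 2 Preliminaries

### 2.1 Existential Rules

An *instance* is a set of atoms whose terms are constants or nulls. A *database* is a finite instance without nulls.

**Definition 1.** A *rule* is a sentence $B(\bar x,\bar y)\to\exists\bar z.\,H(\bar x,\bar z)$, where the *body* $B$ and the *head* $H$ are non-empty conjunctions of atoms and $\bar x,\bar y$ are universally quantified. The variables $\bar x$ shared by body and head form the *frontier*. A rule is *linear* if its body is one atom. It is *join-free* if no variable occurs twice in its body.

Stickiness [2] is defined by a procedure that marks body variables. A rule set is *sticky* if no marked variable occurs twice in a body. We do not need the procedure, since a set of join-free rules is sticky whichever variables are marked.

We first use two constants in rule heads. They are removed at the end.

### 2.2 The Restricted Chase

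Fix a finite rule set $\Sigma$. A *trigger* on an instance $I$ is a rule together with a homomorphism $h$ from its body to $I$. It is *satisfied* in $I$ if the restriction of $h$ to the frontier extends to a homomorphism from the head to $I$. Otherwise it is *active*. *Applying* it adds the head, with the frontier interpreted by $h$ and new nulls for the existential variables.

**Definition 2.** A *derivation* from a database $D$ is a finite or infinite sequence $D=I_0,I_1,\dots$ in which each instance arises from the previous one by applying an active trigger. It is *fair* if every trigger on some $I_i$ is satisfied in some $I_j$. We say that $\Sigma$ *terminates on* $D$ if there is no infinite fair derivation from $D$.

Every application adds at least one atom, and a satisfied trigger remains satisfied.

## 3 Motivation

A join-free body cannot check that two atoms share a term. A head can, but only negatively: if the head already holds, the rule is not applied.

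**Example 3.** Consider the database $\{A(a,k),E(a,k)\}$ and the rules
$$A(x,s)\to\exists y.\,A(y,s)\wedge E(x,y)\wedge E(y,s)\wedge \mathit{Ok}(y),$$
$$A(x,s)\to A(s,s)\wedge E(s,s)\wedge \mathit{Ok}(s).$$
The first rule can be applied any number of times, building a chain. Once the second rule is applied, the choice $y=k$ satisfies every trigger of the first. Fairness forces this to happen, so the rules terminate on the database. The constant $k$ is an emergency brake, and the first rule in effect tests that $\mathit{Ok}(k)$ is absent.

We will use such tests to simulate a join. A Cartesian product hands a computation an arbitrary element, and tests then reject every element except the intended one. This requires recorded evidence against all other elements. The computation maintains that evidence itself, by a loop that the existing evidence forces it to run correctly.

The difficulty is that a test can only fail by its head being true. Whatever the computation would produce on success must therefore already be present in some form, and other rules can fire on it. We need these spurious continuations to be unable to run forever on their own. We also need to be able to complete them fairly without disturbing the real computation.

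## 4 Fairness as an Invariant

In the terminology of [11], a trigger is an obligation. It is *on* while it is active and *off* once it is satisfied. The two conditions exclude each other, and an obligation stays on until it is switched off. These are the features that make a path predicate *finitely realisable* in [11]. The greatest fixpoint used there becomes the following notion.

**Definition 4.** A non-empty set $\mathcal X$ of finite derivations from $D$ is *sustainable* if every $\delta\in\mathcal X$ meets two conditions:

1. $\delta$ has a proper extension in $\mathcal X$.
2. For each trigger active at the end of $\delta$, some extension of $\delta$ in $\mathcal X$ satisfies it.

Condition 2 concerns one trigger at a time. Unlike in [11], there are infinitely many obligations overall, but only finitely many exist at any moment.

**Proposition 5.** There is an infinite fair derivation from $D$ if, and only if, there is a sustainable set of derivations from $D$.

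**Example 6.** Change the first rule of Example 3 so that it also creates a new brake:
$$A(x,s)\to\exists y,s'.\,A(y,s')\wedge E(x,y)\wedge E(y,s')\wedge \mathit{Ok}(y).$$
The derivations in which the newest brake is not $\mathit{Ok}$ form a sustainable set. To satisfy the second rule for the newest brake, we first extend the chain and only then apply that rule.

## 5 Queue Systems

As Example 6 suggests, a computation survives fairness if it eventually abandons each term it uses. A queue has this property.

**Definition 7.** A *queue system* consists of a finite alphabet $\Gamma$, a relation $\Delta\subseteq\Gamma^3$, and sets $\Gamma_{\mathrm{acc}}\subseteq\Gamma_{\mathrm{rem}}\subseteq\Gamma$. A *step* from a non-empty word with first letter $a_1$ and last letter $a_2$ chooses $(a_1,a_2,a)\in\Delta$ and appends $a$. If $a\in\Gamma_{\mathrm{rem}}$, the step also deletes the first letter. A run is *recurring* if it appends letters of $\Gamma_{\mathrm{acc}}$ infinitely often.

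**Proposition 8.** There is a queue system for which the set of words that have a recurring run is Σ¹₁-hard.

We fix this system for the rest of the paper.

## 6 Template Rules

A *program* is a finite directed graph. Its vertices are *locations* and its edges carry *instructions*. It has data registers $\bar x$ and a *control register* $c$. A program state at location $p$ is represented by an atom $P_p(\bar x,c)$, called a *token*.

We use two constants, $\bot$ and $\top$. A token is a *dummy* if its control is $\bot$, and *live* otherwise. Programs record and test *facts* $R(\bar u)$. Such a fact is represented by the atom $R(\bar u,\bot)$. Atoms $R(\bar u,d)$ with $d\ne\bot$ are auxiliary and do not count as facts.

Below we give the rules for an edge $\varepsilon$ from $p$ to $q$. The tuple $\bar u$ consists of data registers. We write $\bar x[r:=s]$ for $\bar x$ with register $r$ replaced by $s$.

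### 6.1 Unconditional Instructions

| Instruction | Rule |
|---|---|
| **assert** $R(\bar u)$ | $P_p(\bar x,c)\to P_q(\bar x,c)\wedge R(\bar u,\bot)$ |
| $r:=r'$ | $P_p(\bar x,c)\to P_q(\bar x[r:=r'],c)$ |
| **publish** | $P_p(\bar x,c)\to P_q(\bar x,c)\wedge \mathit{Elem}(c)$ |
| **pick** $r$ | $P_p(\bar x,c)\wedge \mathit{Elem}(s)\to P_q(\bar x[r:=s],c)$ |

Here $r$ is a data register, while $r'$ may also be $c$. Only **pick** needs a non-linear rule.

### 6.2 Tests

The instruction **unless** $R(\bar u)$ lets a live token proceed only while the fact $R(\bar u)$ is absent. It uses two rules:
$$P_p(\bar x,c)\to T_\varepsilon(\bar x,c)\wedge P_q(\bar x,\bot)\wedge \mathit{Link}(c,\bot,\bot)\wedge R(\bar u,\top),\tag{T1}$$
$$T_\varepsilon(\bar x,c)\to\exists c',d.\,P_q(\bar x,c')\wedge \mathit{Link}(c,c',d)\wedge R(\bar u,d).\tag{T2}$$
Rule (T1) prepares a dummy continuation, which satisfies (T2) as soon as the fact holds. The database will contain $\mathit{Link}(\bot,\bot,\top)$. This makes (T2) satisfied for every dummy, so a dummy never acquires a live control.

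### 6.3 Claims

Tests do not stop a token from having several continuations. The instruction $r:=$ **claim** $r'$, for distinct data registers $r,r'$, selects at most one:
$$P_p(\bar x,c)\to T_\varepsilon(\bar x,c)\wedge P_q(\bar x[r:=\bot],c),\tag{C1}$$
$$T_\varepsilon(\bar x,c)\to\exists s.\,P_q(\bar x[r:=s],c)\wedge \mathit{Taken}(r').\tag{C2}$$
The result $\bot$ is always available and means failure. A new null is handed out at most once for each value of $r'$.

### 6.4 Executions

An *initial database* contains $\mathit{Link}(\bot,\bot,\top)$ and exactly one token, which is live and does not contain $\top$. Apart from these it contains only facts and $\mathit{Elem}$ atoms.

In a derivation, every other token is added by a unique application, of a rule belonging to some edge $\varepsilon$ from $p$ to $q$. The *parent* of the token is the token in the body of that application. If the body is $T_\varepsilon(\bar x,c)$, the parent is $P_p(\bar x,c)$.

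Our first theorem states what every derivation must respect.

**Theorem 9.** In any derivation from an initial database, the parent of a live token is live and is added before it. The child arises from the parent by the instruction on $\varepsilon$, and the following hold.

1. An asserted fact or published atom is present as soon as the child is. A pick selects a term $e$ for which $\mathit{Elem}(e)$ is already present.
2. At a test, the tested fact is absent when the child is added, and the child's control is a new null. A token has at most one live child along a given test edge.
3. At a claim, the result is $\bot$ or a new null.

Moreover, (T2) is never applied with control $\bot$. For each term $e$, at most one application of a rule (C2) claims $e$, counting applications for dummies too.

The live tokens thus form a tree. We call a path from its root an *execution*.

Our second theorem gives conditions under which a computation survives fairness.

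**Definition 10.** A *plan* is an infinite sequence of tokens that starts with the initial token and follows the edges of the program. Each test replaces the control by a new null, and each claim returns a new null. We also require:

- (P1) Every tested fact contains a term other than $\bot$. It is neither in the database nor asserted earlier in the sequence.
- (P2) The claimed terms are pairwise distinct and different from $\bot$.
- (P3) Every picked term $e$ was published earlier in the sequence, or $\mathit{Elem}(e)$ is in the database.
- (P4) Every term other than $\bot$ occurs in only finitely many tokens of the sequence.

**Theorem 11.** If a plan exists, then there is an infinite fair derivation from the initial database.

The proof uses Proposition 5. The invariant is that applications outside the plan involve only terms which the plan has finished with. By (P4), each trigger qualifies after finitely many steps.

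## 7 Application to Queue Systems

We store the queue as a sequence of elements $e_h,\dots,e_k$. There are six data registers: the front $f$, the last element $l$, the new element $n$, a cursor $y$, a temporary $t$ and a brake $b$.

The facts provide evidence against wrong choices:

- $\mathit{Gone}(e)$: the term $e$ may not be picked.
- $\mathit{Wrong}(e,e')$: the element $e'$ is not the successor of $e$.
- $\mathit{Inner}(e)$: a scan may not end at $e$.
- $\mathit{Not}_a(e)$: the letter of $e$ is not $a$.
- $\mathit{Busy}(e)$: the round that appends after $e$ has begun.
- $\mathit{Stop}(e)$: the brake $e$ has been pulled.

The program follows. Both `choose` and `either` denote several outgoing edges. The conditions on $a$ are resolved when the graph is built.

```
start: unless Stop(b);  t := claim l;  unless Gone(t);  publish;  n := c;
       choose (a1,a2,a) in Δ:
           unless Not_a1(f);  unless Not_a2(l);
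           assert Not_a'(n) for each a' ≠ a;
       assert Wrong(n,n);  assert Busy(l);  y := f;  goto scan

scan:  assert Wrong(n,y);
       either { assert Wrong(y,n);  goto move }
       or     { unless Inner(y);  assert Inner(l);  l := n;  goto close }

close: choose a in Γ:
           unless Not_a(l);
           if a in Γ_acc then b := l;
           if a in Γ_rem then { assert Gone(f);  y := f;  goto move }
                         else goto start

move:  pick t;  unless Gone(t);  unless Wrong(y,t);  unless Stop(b);  y := t;
       either { unless Gone(f);  goto scan }
       or     { unless Busy(l);  f := y;  goto start }
```

In addition, each of these locations, including the unnamed ones, has a *brake edge* **assert** $\mathit{Stop}(b)$ to a sink location. Let $\Sigma$ be the resulting rule set.

A *round* runs from `start` to `start`. It creates one element and scans the queue to record how that element relates to the others. It may then advance the front. The block `move` serves as the simulated join for both purposes.

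For a word $u=\lambda_0\cdots\lambda_m$, let $D_u$ be the initial database containing:

- the token at `start` with $f=e_0$, $l=b=e_m$, $n=y=t=\bot$ and control $c_0$;
- the atoms $\mathit{Link}(\bot,\bot,\top)$ and $\mathit{Elem}(e_i)$ for $0\le i\le m$;
- the facts $\mathit{Gone}(\bot)$, $\mathit{Wrong}(e_i,e_j)$ for $j\ne i+1$, $\mathit{Inner}(e_i)$ for $i<m$, and $\mathit{Not}_a(e_i)$ for $a\ne\lambda_i$.

Here $c_0,e_0,\dots,e_m$ are distinct constants other than $\bot,\top$.

**Theorem 12.** There is an infinite fair derivation of $\Sigma$ from $D_u$ if, and only if, the queue system has a recurring run from $u$.

Together with Proposition 8, this gives our main results.

**Corollary 13.** There is a fixed set of constant-free, join-free rules for which termination on a given database is Π¹₁-complete. All its rules are linear except one, which has two body atoms, one head atom and no existential variables.

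**Corollary 14.** For constant-free sticky rule sets, both of the following problems are Π¹₁-complete:

1. Given a rule set and a database, decide termination on that database. The database may be fixed to a single fact.
2. Given a rule set and a set of input predicates, decide termination on all databases over those predicates.

## 8 Discussion

The lower bound does not come from logical consequence. Query answering under our rules is first-order rewritable [2], and all fair derivations from a database entail the same conjunctive queries. The computation is carried entirely by which triggers are still active when their turn comes. As a result, no effective proof system can be sound and complete for termination of sticky knowledge bases, or for their non-termination.

Corollary 14 restricts databases to the input predicates, and our proof needs this restriction. It relies on there being one sequence of elements. A database over the entire schema could contain several live tokens with separate queues. No $\mathit{Wrong}$ facts would relate these queues, so `move` could jump between them.

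Requiring a fresh start does not remove this obstacle. Every finite stage of a derivation can itself be read as a database, and so can a disjoint union of such stages. We therefore make no claim about termination on all databases over the entire schema.

## 9 Conclusion

We have shown that stickiness does not lower the complexity of restricted chase termination on a given database, or on all databases over an input schema. Linear rules provide negative tests and exclusive claims, and one Cartesian product turns these into an exact simulation of a queue. Treating fairness as an invariant reduced the construction of a fair derivation to one check: every term is eventually abandoned.

The main remaining question is the entire-schema variant from [6]. An undecidability proof would have to tolerate several interacting copies of a computation. A decision procedure would have to exploit the freedom to choose the database, since the problem for a given database is not even arithmetical.

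## A Proofs of the Supporting Propositions

### A.1 Fairness

*Proof of Proposition 5.* The finite prefixes of an infinite fair derivation form a sustainable set.

Conversely, let $\mathcal X$ be sustainable and choose $\delta_0\in\mathcal X$. Suppose $\delta_i\in\mathcal X$ has been constructed. Its last instance is finite, so it has finitely many triggers. Treat them in turn, using condition 2 for each one that is still active. Satisfied triggers remain satisfied, so we reach a member of $\mathcal X$ that satisfies them all. Extend it properly by condition 1, and call the result $\delta_{i+1}$.

The limit of the $\delta_i$ is infinite. Each of its triggers exists at the end of some $\delta_i$ and is satisfied at the end of $\delta_{i+1}$. Hence the limit is fair. ∎

### A.2 Queue Systems

We use the following result of Harel [7, Corollary 6.2]; see also [3]. It is Σ¹₁-complete to decide whether a nondeterministic Turing machine has a computation on the empty input that enters a designated state infinitely often.

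*Proof of Proposition 8.* Take a nondeterministic universal machine $U$ with a one-way infinite tape. Let it enter a state $q_*$ once for each time the simulated machine enters its designated state. Write a configuration of $U$ as the word of its cell contents, with the state attached to the scanned cell. End this word with an unscanned blank and a marker $\#$.

A queue letter is a pair of a content and a finite memory. Steps consult the content of the first letter and the memory of the last, so the memory acts as a finite control. It also determines whether a letter belongs to $\Gamma_{\mathrm{rem}}$ and to $\Gamma_{\mathrm{acc}}$.

One step of $U$ is simulated by one sweep, which begins by guessing a transition. For each cell, the system appends a guessed new content and deletes the old one. The memory holds the transition, the last two old contents and the last guess. This suffices to check each guess one step later, and to check that the transition applies at the scanned cell. If a check fails, no step is available.

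When $\#$ reaches the front, the system checks the last guess and appends a blank without deleting. It then appends $\#$ and deletes the old marker. This last letter is in $\Gamma_{\mathrm{acc}}$ exactly when the guessed transition enters $q_*$, and no other letter is.

Every sweep is finite. Thus recurring runs from an encoded initial configuration correspond to computations of $U$ that enter $q_*$ infinitely often. ∎

## B Correctness of the Templates

### B.1 Proof of Theorem 9

The predicate $T_\varepsilon$ does not occur in the initial database. It occurs in just one rule head, that of the rule (T1) or (C1) for $\varepsilon$. So whenever $T_\varepsilon(\bar x,c)$ is present, the other atoms of that head are present too. The token $P_p(\bar x,c)$ was added earlier. In particular, parents are well defined and precede their children.

Consider a trigger of (T2) on $T_\varepsilon(\bar x,c)$.

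- If $c=\bot$, its head is satisfied by $c'=\bot$ and $d=\top$. The atom $\mathit{Link}(\bot,\bot,\top)$ is in the database, and (T1) supplied the other two.
- If $R(\bar u,\bot)$ is present, its head is satisfied by $c'=d=\bot$. Again (T1) supplied the other two atoms.

Hence (T2) is applied only when the control is live and the tested fact is absent. The application does not add that fact, because $d$ is new. Afterwards the trigger is satisfied, so it is applied at most once. The only other token added along a test edge is the dummy from (T1). This proves item 2 and the statement about (T2).

All other instructions preserve the control. It follows that live tokens have live parents.

Next consider a trigger of (C2) that claims $e$. If $\mathit{Taken}(e)$ is present, the head is satisfied by $s=\bot$, using the token supplied by (C1). Every application that claims $e$ adds $\mathit{Taken}(e)$. So there is at most one such application.

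Items 1 and 3 follow directly from the rules, since an application adds its entire head at once. ∎

### B.2 Proof of Theorem 11

Fix a plan $\tau_0,\tau_1,\dots$, with its nulls named in advance. A term is *in use at stage $i$* if it differs from $\bot$ and occurs in some $\tau_j$ with $j\ge i$. The set of terms in use decreases with $i$ and never contains $\top$.

Let $\mathcal X$ consist of the finite derivations that start at stage $0$ and are built from two kinds of move.

- A *planned move* goes from stage $i$ to stage $i+1$. It performs the one or two rule applications that produce $\tau_{i+1}$ from $\tau_i$. A rule without existential variables is skipped if its head is already present.
- A *side move* at stage $i$ applies an active trigger whose body image contains no term in use at stage $i$. It creates only nulls that the planned moves do not use.

A side move adds atoms whose terms come from its body image, are newly created, or are $\bot$ or $\top$. None of these terms is in use at that stage or any later one. We obtain the following invariant.

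> (∗) At stage $i$, every atom containing a term in use at stage $i$ belongs to the database or to the head of an earlier planned application.

We show that the next planned move is always possible. The token $\tau_i$ is present at stage $i$. For a pick, the required $\mathit{Elem}$ atom is present by (P3). It remains to check that the triggers of (T2) and (C2) are active when needed.

*Tests.* Let $c$ be the control of $\tau_i$. It is in use. It was not the control at any earlier test of the plan, because each test replaces the control by a new null. By (∗), after (T1) the only $\mathit{Link}$ atom with first argument $c$ is $\mathit{Link}(c,\bot,\bot)$.

Any match of the head of (T2) must therefore have $c'=d=\bot$, and so it needs $R(\bar u,\bot)$. By (P1), this atom contains a term in use, is not in the database, and has not been asserted by the plan. Planned tests add only $R$-atoms whose last argument is $\top$ or a null. By (∗) the atom is absent, so the trigger is active.

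*Claims.* The claimed term $e$ is in use. By (P2) the plan has not claimed it before, and the database contains no $\mathit{Taken}$ atoms. By (∗), $\mathit{Taken}(e)$ is absent, so the trigger is active.

We can now verify that $\mathcal X$ is sustainable. By (P4) the control changes infinitely often, so the plan contains infinitely many tests. Each adds atoms, which gives condition 1.

For condition 2, take an active trigger. Its body image contains finitely many terms. By (P4), finitely many planned moves lead to a stage at which none of them is in use. If the trigger is still active there, apply it as a side move. Proposition 5 now yields an infinite fair derivation. ∎

## C Correctness of the Reduction

We prove the two directions of Theorem 12 separately, and then derive the corollaries.

### C.1 From a Recurring Run to a Fair Derivation

Fix a recurring run from $u$. We describe a plan that performs one round for each step of the run and never takes a brake edge.

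Suppose the queue consists of $e_h,\dots,e_k$, with $f=e_h$ and $l=e_k$. The round claims $e_k$ and publishes a new element $e_{k+1}$. It chooses the triple used by the run. It then visits `scan` with $y=e_h,\dots,e_k$ in order, each intervening `move` picking the next element and returning to `scan`. At $y=e_k$ it proceeds to `close` and chooses the appended letter. If that letter is in $\Gamma_{\mathrm{rem}}$, it picks $e_{h+1}$ and returns to `start` with this element as the front.

Conditions (P2) and (P3) are immediate. For (P1), every tested register holds an element or a new claim result, and so differs from $\bot$. We check that no tested fact has been recorded earlier.

- $\mathit{Stop}$ is never asserted.
- $\mathit{Gone}$ is recorded only for $\bot$ and for deleted elements, including the one currently being deleted. It is tested on new claim results, on picked elements beyond the front, and on the front during a scan, before any deletion in that round.
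- $\mathit{Wrong}$ is tested only on pairs $(e_i,e_{i+1})$. It is never recorded for such a pair, since a round asserts $\mathit{Wrong}(e_i,e_{k+1})$ only for $i<k$ and $i=k+1$.
- $\mathit{Inner}(e_k)$ is tested just before it is first asserted.
- $\mathit{Busy}(e_{k+1})$ is tested during a deletion in this round, and is first asserted in the next round.
- $\mathit{Not}_a(e)$ is tested only when $a$ is the letter of $e$, and is recorded only when it is not.

Finally we check (P4). The run is recurring and $\Gamma_{\mathrm{acc}}\subseteq\Gamma_{\mathrm{rem}}$. So the front advances infinitely often, and $b$ is set to the newest element infinitely often. The indices of the elements held in registers therefore tend to infinity. Each claim result is overwritten by the next round at the latest. A control that is not an element disappears at the next test.

Theorem 11 now gives an infinite fair derivation.

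### C.2 From a Fair Derivation to a Recurring Run

Fix an infinite fair derivation from $D_u$. A *publisher* is a live token that has a child along the **publish** edge. Dummies publish only $\bot$. Each publisher has its own control, created by the preceding test.

**Lemma 15.** The controls of the publishers form a finite or infinite sequence $e_{m+1},e_{m+2},\dots$. The publisher of $e_{k+1}$ has $l=e_k$. If $k>m$, it descends from the publisher of $e_k$ through the **publish** edge.

*Proof.* A publisher has just passed `t := claim l` and `unless Gone(t)`. As $\mathit{Gone}(\bot)$ is in the database, its claim returned a new null. By Theorem 9, there is at most one such claim for each value of $l$. The resulting token has at most one live child along the test. Hence different publishers have different values of $l$.

The register $l$ changes only through `l := n`, and $n$ changes only through `n := c` directly after **publish**. So the value of $l$ in a publisher is either $e_m$ or a term published earlier on the same execution.

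Call that value the predecessor of the published term. Each term is the predecessor of at most one other, and following predecessors leads back to $e_m$. The published terms therefore form a single sequence with the stated properties. ∎

**Lemma 16.** There is an infinite execution.

*Proof.* Suppose there were only finitely many live tokens. Every application of (T2) adds a live token, so there would be finitely many such applications and finitely many control values.

In any token, live or dummy, $l$ holds a database constant or a control value. By Theorem 9, there would then be finitely many applications of (C2). No other rule creates nulls. Thus only finitely many atoms could occur, which contradicts the derivation being infinite.

So the tree of live tokens is infinite. If there are infinitely many publishers, Lemma 15 places them on one infinite execution. Otherwise there are finitely many $\mathit{Elem}$ atoms. The tree is then finitely branching, and König's lemma applies. ∎

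Fix an infinite execution $\pi$. It takes no brake edge, since these lead to the sink.

**Lemma 17.** The execution $\pi$ performs `b := l` infinitely often and consists of infinitely many rounds.

*Proof.* Suppose $b$ eventually has a constant value $\beta$ on $\pi$. Take a token of $\pi$ with $b=\beta$. By fairness, the trigger for its brake edge is eventually satisfied. From then on, $\mathit{Stop}(\beta)$ is present.

Every cycle of the program contains `unless Stop(b)`, and the tokens of $\pi$ are added at strictly increasing times. So $\pi$ passes this test after the fact has appeared. This contradicts Theorem 9.

Hence $\pi$ performs `b := l`, and so visits `close`, infinitely often. From `close` it goes either directly to `start`, or to `move` after asserting $\mathit{Gone}(f)$. In the second case the branch to `scan` is blocked, so it again reaches `start`. ∎

By Lemma 15, the rounds of $\pi$ publish $e_{m+1},e_{m+2},\dots$ in order. Consider the round that publishes $e_{k+1}$. All its tokens are added before $e_{k+2}$ is published, because the publisher of $e_{k+2}$ lies later on $\pi$. Consequently:

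> (∗∗) Every pick in this round selects $\bot$ or one of $e_0,\dots,e_{k+1}$.

We say that a token at `start` *represents* the word $\lambda_h\cdots\lambda_k$ if $f=e_h$ and $l=e_k$, and the following facts are present when the token is added:

- (a) $\mathit{Gone}(\bot)$, and $\mathit{Gone}(e_i)$ for $i<h$;
- (b) $\mathit{Wrong}(e_i,e_j)$ for $h\le i,j\le k$ with $j\ne i+1$;
- (c) $\mathit{Inner}(e_i)$ for $h\le i<k$;
- (d) $\mathit{Not}_a(e_i)$ for $h\le i\le k$ and $a\ne\lambda_i$.

Other facts may be present as well. The initial token represents $u$.

**Lemma 18.** Suppose a round of $\pi$ begins with a token that represents $\lambda_h\cdots\lambda_k$. Then it ends with a token that represents the result of one step of the queue system. The round performs `b := l` exactly when the appended letter is in $\Gamma_{\mathrm{acc}}$.

*Proof.* The round publishes $e_{k+1}$ and chooses some $(a_1,a_2,a)\in\Delta$. By (d), the two letter tests force $a_1=\lambda_h$ and $a_2=\lambda_k$. Put $\lambda_{k+1}=a$. The following assertions establish (d) for $e_{k+1}$, together with $\mathit{Wrong}(e_{k+1},e_{k+1})$ and $\mathit{Busy}(e_k)$. The round then enters `scan` with $y=e_h$.

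Suppose it is at `scan` with $y=e_i$, where $h\le i\le k$. It first asserts $\mathit{Wrong}(e_{k+1},e_i)$. By (c), it can take the branch to `close` only if $i=k$.

On the other branch it asserts $\mathit{Wrong}(e_i,e_{k+1})$ and enters `move`. By (∗∗), (a) and the test on $\mathit{Gone}(t)$, the picked term is $e_j$ with $h\le j\le k+1$. The fact just asserted excludes $j=k+1$. By (b), $j=i+1$, and hence $i<k$. Since $\mathit{Busy}(l)$ holds, the execution returns to `scan`, now with $y=e_{i+1}$.

The scan therefore visits exactly $e_h,\dots,e_k$. Its assertions extend (b) to all indices from $h$ to $k+1$. On leaving, it asserts $\mathit{Inner}(e_k)$, which extends (c), and it sets $l=e_{k+1}$.

At `close`, (d) forces the choice of $\lambda_{k+1}$. So `b := l` is performed exactly when $\lambda_{k+1}\in\Gamma_{\mathrm{acc}}$. If $\lambda_{k+1}\notin\Gamma_{\mathrm{rem}}$, the round ends with a token representing $\lambda_h\cdots\lambda_{k+1}$.

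Otherwise it asserts $\mathit{Gone}(e_h)$ and enters `move` with $y=e_h$. By (∗∗), (a) and the extended (b), the picked term is $e_{h+1}$. The branch to `scan` is blocked by $\mathit{Gone}(f)$. The round thus sets $f=e_{h+1}$ and ends with a token representing $\lambda_{h+1}\cdots\lambda_{k+1}$. ∎

By Lemma 18 and induction, the rounds of $\pi$ describe an infinite run from $u$. By Lemma 17, this run is recurring. This completes the proof of Theorem 12. ∎

### C.3 Proof of Corollaries 13 and 14

*Upper bounds.* An infinite derivation can be encoded as a function on the natural numbers. Being a fair derivation from a given database is an arithmetical property of that function. Non-termination is therefore in Σ¹₁, as also observed in [3]. Quantifying existentially over a finite database keeps it in Σ¹₁. So all the stated problems are in Π¹₁.

*Corollary 13.* The map $u\mapsto D_u$ is computable. By Proposition 8 and Theorem 12, termination of $\Sigma$ on a given database is Π¹₁-hard. All templates are join-free. The program contains exactly one **pick**, whose rule has the stated form, and all other rules are linear.

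To remove the constants, give every predicate $P_p$ and $T_\varepsilon$ two extra arguments. They hold $\bot$ and $\top$ in the initial token, and every rule copies them unchanged. In rule heads, replace the two constants by the corresponding variables. Each body contains exactly one $P$- or $T$-atom, so the rules remain join-free. The derivations from $D_u$ correspond one to one to the previous ones, and fairness is preserved.

*Corollary 14.* Take the constant-free version of $\Sigma$ and a new unary predicate $\mathit{Start}$. Add the rule
$$\mathit{Start}(x)\to\exists\bar z.\,D_u(\bar z),$$
whose head is the conjunction of the atoms of $D_u$, with its constants replaced by distinct existential variables. The resulting set is join-free, and hence sticky.

On any non-empty database over $\{\mathit{Start}\}$, the first application must use this rule. Its frontier is empty, so all its triggers are satisfied from then on. The rest of the derivation is a derivation of $\Sigma$ from a copy of $D_u$. On the empty database there are no triggers.

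The new rule set therefore terminates on $\{\mathit{Start}(a)\}$ exactly when it terminates on all databases over $\{\mathit{Start}\}$. Both hold exactly when $u$ has no recurring run. This proves the two lower bounds. ∎
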